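\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\VV{{\mathcal V}}
\def\FF{{\mathfrak F}}
\def\cc{{\mathfrak c}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\operatorname{span}}
\def\la{\langle}
\def\ra{\rangle}

\title{Complete locally convex spaces on which every operator is scalar plus finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

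\begin{document}
\maketitle

\begin{abstract}
We construct an infinite dimensional separable complete nuclear space on which every continuous linear operator is a scalar multiple of the identity plus an operator of finite rank. No locally convex space can have fewer operators, and every infinite dimensional Fr\'echet space has more. More generally, every unital algebra of at most countable dimension is the algebra of operators, modulo those of finite rank, on a separable complete nuclear space. No additional set theoretic axioms are used.

As a byproduct, we solve a problem of Kadets and Seliutin: sequential completeness implies completeness with respect to a free filter on $\N$ exactly when the filter has an infinite pseudo-intersection.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$ and $\cc=2^{\aleph_0}$. Topological vector spaces are Hausdorff, and algebras are associative with a unit $1\neq0$. We write $X'$ for the dual of a topological vector space $X$, $L(X)$ for the algebra of continuous linear operators on $X$ and $F(X)$ for the ideal of finite rank operators in $L(X)$. A space is \emph{countably dimensional} if its algebraic dimension is $\aleph_0$. The space of all scalar sequences is denoted $\omega$, and $\phi$ is its subspace of finitely supported sequences. Standard facts about locally convex spaces can be found in \cite{pcb,sch}.

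Without local convexity, a complete metrizable space may carry no operators except the scalar ones, as shown by Kalton and Roberts \cite{kr}. On a locally convex space the Hahn--Banach theorem always supplies many operators of finite rank, so the smallest conceivable algebra of operators is $\K I+F(X)$. The problem of finding spaces with few operators asks how close to this bound one can get.

Among Banach spaces, Gowers and Maurey \cite{gm1} found one on which all operators are scalar plus strictly singular. Argyros and Haydon \cite{ah} replaced strictly singular by compact. Recently a non-normable Fr\'echet space was constructed on which all operators are scalar plus bounded \cite{fre}. The bound $\K I+F(X)$ itself is known to be attained by incomplete spaces: each separable infinite dimensional Fr\'echet space has a dense hyperplane with this property, see \cite{pcb,bfpw}. Such hyperplanes are also the examples, given by Bonet, Frerick, Peris and Wengenroth \cite{bfpw}, of separable infinite dimensional locally convex spaces with no transitive operator.

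These results leave the question whether the bound can be attained by an infinite dimensional \emph{complete} space. We have not seen the question printed in this form, and we know of no earlier example. The familiar construction of nuclear operators rules out the usual classes of spaces, as we now recall.

\begin{proposition}\label{obst}
Let $X$ be an infinite dimensional complete locally convex space with $L(X)=\K I+F(X)$. Then each bounded subset of $X$ spans a finite dimensional space. In particular, $X$ is not bornological and hence not metrizable.
\end{proposition}

\begin{proof}
A complete space whose topology is weak is a power of $\K$, and an infinite power of $\K$ has a projection of infinite rank and corank. So the topology of $X$ is not weak. Hence there are a continuous seminorm $p$ and linearly independent $f_n\in X'$ with $|f_n|\leq p$ for $n\in\N$.

Suppose that $\{x_n\}$ is a bounded linearly independent sequence in $X$. For $c\in\ell_1$ the operator $T_cx=\sum c_nf_n(x)x_n$ maps $\{p<1\}$ into a compact set. For each $k$, the set of $c$ for which $T_c$ has rank at most $k$ is closed. It is nowhere dense, since it contains no finitely supported $c$ with more than $k$ non-zero terms. By the Baire theorem, some $T_c$ has infinite rank. Then $T_c=\lambda I+R$ with $\lambda\neq0$ and $R\in F(X)$. The infinite dimensional space $\ker R$ therefore has a precompact neighborhood of zero, which is impossible.

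Finally, on a bornological space with finite dimensional bounded sets every linear map is continuous.
\end{proof}

\subsection{Results}

The above question has an affirmative answer.

\begin{theorem}\label{few}
There is a complete nuclear countably dimensional locally convex space $X$ such that $L(X)=\K I\oplus F(X)$.
\end{theorem}

This is the case $A=\K$ of the next theorem. For Banach spaces, realizing a given algebra as the algebra of operators modulo the compact ones is a delicate matter, see for instance \cite{mpz}. In our setting every algebra of at most countable dimension occurs.

\begin{theorem}\label{main}
Let $A$ be a $\K$-algebra of at most countable dimension. Then there are a complete nuclear countably dimensional locally convex space $X$ and a unital embedding of $A$ into $L(X)$ such that
$$
L(X)=A\oplus F(X)
$$
and every weakly continuous linear map $X\to X$ is continuous. Moreover, there is a family of $2^{\cc}$ such spaces for which every weakly continuous linear map between two different members has finite rank.
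\end{theorem}

\begin{remark}
Passing to the Mackey topology preserves completeness and does not change the weakly continuous operators. Thus both theorems also hold with `Mackey' in place of `nuclear'.
\end{remark}

Theorem~\ref{main} is a counterpart of Corner's theorem \cite{cor} that countable reduced torsion-free rings are endomorphism rings of abelian groups. The idea of removing unwanted endomorphisms by means of algebraically independent numbers also goes back to that circle of results. To obtain completeness we use a criterion of Shkarin \cite{shk}, who constructed complete countably dimensional spaces carrying operators without invariant subspaces.

We give two consequences. An operator $T$ is \emph{transitive} if for all non-empty open sets $U$ and $V$ there is $n$ with $T^n(U)\cap V\neq\varnothing$.

\begin{corollary}
The separable complete space $X$ of Theorem~$\ref{few}$ supports no transitive operator. It is not a topological direct sum of two infinite dimensional subspaces, and it is isomorphic to none of its proper subspaces and proper quotients.
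\end{corollary}

\begin{proof}
Let $T=\lambda I+R$ with $R\in F(X)$. Choose a non-zero $f\in X'$ vanishing on $R(X)$. Then $f\circ T=\lambda f$, so one of the disjoint open sets $\{|f|<1\}$ and $\{|f|>1\}$ is invariant under $T$. Thus $T$ is not transitive. If $T$ is a projection, then $\lambda\in\{0,1\}$ and so $T$ or $I-T$ has finite rank. If $T$ is injective or surjective, then $\lambda\neq0$, the index of $T$ is zero, and $T$ is bijective.
\end{proof}

The Banach space version of the next statement is due to Gowers and Maurey \cite{gm2}.

\begin{corollary}
For each $r\in\N$ there is a complete nuclear countably dimensional space $X$ such that, for $m,n\in\N$, $X^m$ is isomorphic to $X^n$ if and only if $r$ divides $m-n$.
\end{corollary}

\begin{proof}
Let $A$ be the Leavitt algebra \cite{lea} for which $A^m\cong A^n$ as $A$-modules exactly when $r$ divides $m-n$. It is finitely generated, so Theorem~\ref{main} applies. An isomorphism of $X^m$ and $X^n$ amounts to a pair of mutually inverse rectangular matrices over $L(X)$. Since $A$ is both a subalgebra and a quotient of $L(X)$, such a pair exists over $L(X)$ if and only if it exists over $A$.
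\end{proof}

Our last result concerns completeness alone. A filter $\FF$ on $\N$ is \emph{free} if it contains the cofinite sets. A sequence $\{x_n\}$ in a topological vector space $X$ is \emph{$\FF$-Cauchy} if for each neighborhood $U$ of zero there is $C\in\FF$ with $x_n-x_m\in U$ for $n,m\in C$. The space is \emph{$\FF$-complete} if all such sequences converge along $\FF$. Kadets and Seliutin \cite[Problem~5.1]{ks} asked for a combinatorial description of the filters for which sequential completeness implies $\FF$-completeness.

\begin{theorem}\label{filt}
For a free filter $\FF$ on $\N$ the following are equivalent$:$
\begin{itemize}\itemsep-2pt
\item[\rm(a)] every sequentially complete topological vector space is $\FF$-complete$;$
\item[\rm(b)] every quasi-complete countably dimensional locally convex space is $\FF$-complete$;$
\item[\rm(c)] there is an infinite $B\subseteq\N$ such that $B\setminus C$ is finite for every $C\in\FF$.
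\end{itemize}
\end{theorem}

Condition (c) is easy to test for concrete filters, which are the subject of \cite[Problem~5.2]{ks}. For example, it fails for the filter of sets of density one, because each infinite set has an infinite subset of density zero. For a similar reason it fails for summable filters whose weights tend to zero.

\section{Auxiliary results}

For $f\in\phi$ and $y\in\omega$ we put $\la f,y\ra=\sum f_my_m$. We call a function $p:\omega\to[0,\infty]$ \emph{admissible} if it is finite on $\phi$ and has the form
$$
p(y)=\sum_{i=1}^\infty|\la f^i,y\ra|\quad\text{with $f^i\in\phi$.}
$$
Such a function is lower semicontinuous for coordinatewise convergence and restricts to a seminorm on $\phi$. The following criterion is essentially \cite[Lemma~6.1]{shk}.

\begin{lemma}\label{compl}
Let $\mathcal Q$ be a family of admissible functions, defining a topology $\tau$ on $\phi$ for which the coordinate functionals are continuous. Suppose that for each $y\in\omega\setminus\phi$ there is $p\in\mathcal Q$ with $p(y)=\infty$. Then $(\phi,\tau)$ is complete.
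\end{lemma}

\begin{proof}
A $\tau$-Cauchy net $\{x_i\}$ has a coordinatewise limit $y\in\omega$. For $p\in\mathcal Q$, lower semicontinuity gives $p(y-x_i)\leq\liminf_j p(x_j-x_i)$, and so $p(y-x_i)\to0$. In particular $p(y)<\infty$ for all $p\in\mathcal Q$. Hence $y\in\phi$ and $x_i\to y$ in $\tau$.
\end{proof}

\begin{lemma}\label{bdd}
Let $X$ be a complete countably dimensional locally convex space. Then bounded subsets of $X$ span finite dimensional spaces, and every weakly continuous linear map $R$ from a metrizable locally convex space into $X$ has finite rank.
\end{lemma}

\begin{proof}
The closed absolutely convex hull of a bounded set is the unit ball of a Banach space contained in $X$. A Banach space of at most countable dimension is finite dimensional, which gives the first claim. If $R$ had infinite rank, we could find $x_n$ with $Rx_n$ linearly independent. By metrizability we can rescale so that $x_n\to0$. Then $\{Rx_n\}$ is weakly bounded and hence bounded, contrary to the first claim.
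\end{proof}

\begin{lemma}\label{field}
Let $k_0\subseteq k$ be countable subfields of $\K$ and let $B\subseteq\K$ be algebraically independent over $k_0$. Then there is an at most countable $B_0\subseteq B$ such that $B\setminus B_0$ is algebraically independent over $k(B_0)$.
\end{lemma}

\begin{proof}
Let $C\subseteq k$ be a transcendence basis of $k(B)$ over $k_0(B)$. Each of the countably many elements of $k$ satisfies an algebraic equation over $k_0(B\cup C)$, and this equation involves only finitely many elements of $B$. Let $B_0$ be the set of all elements of $B$ involved. Then $k(B_0)$ is algebraic over $k_0(B_0\cup C)$. The set $B\setminus B_0$ is algebraically independent over the latter field and therefore over the former.
\end{proof}

\section{Construction of the spaces}

Fix an algebra $A$ of at most countable dimension and a basis $a_1=1,a_2,\dots$ of $A$. For $n\in\N$ let $d_n=\min\{n,\dim A\}$ and $A_n=\spann\{a_i:i\leq d_n\}$.

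\subsection{A module and its blocks}

Let $G$ be the free right $A$-module with generators $g_j$, $j\in\N$. Its algebraic dual $G^*$ is a left $A$-module under the rule $\la f,ay\ra=\la fa,y\ra$ for $f\in G$, $y\in G^*$ and $a\in A$. Let $z_{j,i}\in G^*$ be the coordinate functionals of the $\K$-basis $\{g_ja_i\}$ of $G$. Thus
\begin{equation}\label{delta}
\la g_j,a_lz_{j',i}\ra=\delta_{j,j'}\delta_{l,i}.
\end{equation}
Let $D_j=\sum_iAz_{j,i}$ and $E=\sum_jD_j$. The elements of $D_j$ vanish on $g_{j'}A$ for $j'\neq j$.

The spaces $G$ and $E$ are countably dimensional and separate each other's points. By a theorem of Mackey \cite{mac}, any two such spaces have biorthogonal Hamel bases. We fix bases $\{u_m\}_{m\in\N}$ of $G$ and $\{e_m\}_{m\in\N}$ of $E$ with $\la u_m,e_{m'}\ra=\delta_{m,m'}$. They identify $G^*$ with $\omega$ and each of $G$ and $E$ with $\phi$, and they turn the duality into the pairing of Section~2.

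\begin{lemma}\label{blocks}
There are a partition of $\N$ into consecutive non-empty finite intervals $I_1,I_2,\dots$ and sets $J_n\subset\N$ with $|J_n|=n$ such that the spaces
$$
G_n=\spann\{u_m:m\in I_n\},\quad E_n=\spann\{e_m:m\in I_n\},\quad
L_n=\spann\{z_{j,i}:j\in J_n,\ i\leq d_n\}
$$
satisfy $A_nL_n\subseteq E_n$ and $g_j\in G_n$ for $j\in J_n$.
\end{lemma}

\begin{proof}
Suppose that $I_1,\dots,I_{n-1}$ have been chosen and have union $\{1,\dots,M\}$, where $M=0$ if $n=1$. For all large $j$, the vectors $u_1,\dots,u_M$ annihilate $D_j$, and $e_1,\dots,e_M$ annihilate $g_j$. Let $J_n$ consist of $n$ such indices. Then the finite dimensional space spanned by $A_nL_n$ lies in $\spann\{e_m:m>M\}$, and $g_j\in\spann\{u_m:m>M\}$ for $j\in J_n$. Any sufficiently long interval starting at $M+1$ can serve as $I_n$.
\end{proof}

Note that $L_n\subseteq E_n$ and $\min I_n\geq n$. If $a\in A$ is non-zero, then (\ref{delta}) shows that $aL_n$ is a non-zero subspace of $E_n$ for all large $n$. Hence
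\begin{equation}\label{rank}
\text{every non-zero $a\in A$ acts on $E$ with infinite rank.}
\end{equation}

\subsection{Generic sequences}

Let $\VV$ be the vector space of all sequences $v=\{v_n\}_{n\in\N}$ with $v_n\in G_n\oplus G_{n+1}$. For $x\in E$, only finitely many of the numbers $\la v_n,x\ra$ are non-zero. The \emph{coordinates} of $v$ are the numbers $\la v_n,e_m\ra$ with $n\in\N$ and $m\in I_n\cup I_{n+1}$. Adjoining elements of $\VV$ to a field means adjoining their coordinates.

\begin{definition}
A family of elements of $\VV$ is \emph{generic} over a countable field $k\subset\K$ if the coordinates of all its members, taken together as an indexed family, are algebraically independent over $k$.
\end{definition}

Since $\K$ has transcendence degree $\cc$ over $k$, there are generic families of cardinality $\cc$. We shall use two obvious facts. If $v$ is generic over $k$ and $w$ is generic over $k(v)$, then the pair $v,w$ is generic over $k$. If $v$ is arbitrary and $w$ is generic over $k(v)$, then $w$ and $v+w$ are each generic over $k$.

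Let $k_0$ be the countable field generated by all the numbers $\la u_m,a_le_{m'}\ra$ and $\la u_m,z_{j,i}\ra$.

\begin{lemma}\label{dual}
Let the family $v^1,\dots,v^r\in\VV$ be generic over $k_0$, let $q\in\N$, $t\leq r$ and $n\geq\max\{q,2r\}$. Then for every linear functional $\chi$ on $A_q$ there is $z\in L_{n+1}$ such that for all $a\in A_q$,
$$
\la v^t_n,az\ra=\chi(a)\quad\text{and}\quad\la v^{t'}_m,az\ra=0\ \ \text{whenever $(t',m)\neq(t,n)$.}
$$
\end{lemma}

\begin{proof}
If $z\in L_{n+1}$ and $a\in A_q$, then $az\in E_{n+1}$. So $\la v^{t'}_m,az\ra=0$ unless $m\in\{n,n+1\}$, and in these two cases only the $G_{n+1}$-component of $v^{t'}_m$ matters. Denote these $2r$ components by $f_1,\dots,f_{2r}$. It suffices to show that the functionals $z\mapsto\la f_h,a_lz\ra$, with $h\leq2r$ and $l\leq d_q$, are linearly independent on $L_{n+1}$.

Choose distinct $j_1,\dots,j_{2r}\in J_{n+1}$ and consider the square matrix with entries $\la f_h,a_lz_{j_{h'},i}\ra$, where $h,h'\leq2r$ and $l,i\leq d_q$. Its determinant is a polynomial in the coordinates of $f_1,\dots,f_{2r}$ with coefficients in $k_0$. By (\ref{delta}), this polynomial takes the value $1$ when each $f_h$ is replaced by $g_{j_h}\in G_{n+1}$. Since the coordinates of the $f_h$ are algebraically independent over $k_0$, the determinant is non-zero.
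\end{proof}

\subsection{The topologies}

Let $\Gamma=(\omega\setminus\phi)\times\{0,1\}\times\R$, a set of cardinality $\cc$. Choose a family $\{v^\gamma\}_{\gamma\in\Gamma}$ generic over $k_0$. We can arrange in addition that
\begin{equation}\label{sing}
\text{if $\gamma=(y,\epsilon,t)$, then $|\la v^\gamma_n,y\ra|\geq1$ for infinitely many $n$.}
\end{equation}
Indeed, infinitely many $I_n$ contain an index $m$ with $y_m\neq0$. For each such $n$ we add a large integer multiple of $u_m$ to $v^\gamma_n$. This does not affect genericity.

For a finite set $\sigma\subset\Gamma$ and $q\in\N$ define an admissible function by
$$
P_{\sigma,q}(x)=\sum_{m\leq q}|\la u_m,x\ra|+\sum_{\gamma\in\sigma}\sum_{l\leq d_q}\sum_{n=1}^\infty n^q|\la v^\gamma_n,a_lx\ra|.
$$
For $S\subseteq\Gamma$, let $X_S$ be the space $E$ with the topology given by the directed family of seminorms $P_{\sigma,q}$, where $q\in\N$ and $\sigma\subseteq S$ is finite. Every $f\in G$ is a continuous functional on $X_S$, and $X_S$ is metrizable when $S$ is finite. We say that $S$ is \emph{full} if each $y\in\omega\setminus\phi$ is the first component of some element of $S$. Full sets are uncountable.

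\begin{lemma}\label{basic}
Each $X_S$ is nuclear, and each $a\in A$ acts continuously on it. If $S$ is full, then $X_S$ is complete.
\end{lemma}

\begin{proof}
The topology of $X_S$ is the weakest one making continuous the functionals $u_m$ and the maps $x\mapsto\{\la v^\gamma_n,a_lx\ra\}_{n\in\N}$, $\gamma\in S$, into the nuclear space of rapidly decreasing sequences. Hence $X_S$ is nuclear.

Given $a$ and $q$, take $q'\geq q$ such that $A_qa\subseteq A_{q'}$ and $u_ma\in\spann\{u_1,\dots,u_{q'}\}$ for $m\leq q$. Then $P_{\sigma,q}(ax)\leq cP_{\sigma,q'}(x)$ with $c$ independent of $x$.

By (\ref{sing}), $P_{\{\gamma\},1}(y)=\infty$ for $\gamma=(y,\epsilon,t)$. So the last claim follows from Lemma~\ref{compl}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first show that an operator agrees with an element of $A$ on a certain subspace, and then that an operator vanishing on this subspace has finite rank. The subspaces are defined as follows. For a finite $\sigma\subset\Gamma$ and $q\in\N$, put $N=N(\sigma,q)=\max\{q,2|\sigma|+4\}$ and
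$$
Y(\sigma,q)=\{x\in E:P_{\sigma,q}(x)=0\ \text{and}\ \la f,ax\ra=0\ \text{for all}\ f\in G_1+\dots+G_N,\ a\in A_q\}.
$$
Since $A_qL_{n+1}\subseteq E_{n+1}$ and $\min I_{n+1}>q$ for $n\geq N$, we have
\begin{equation}\label{inY}
\begin{array}{l}
\text{if $n\geq N$, $z\in L_{n+1}$ and $\la v^\gamma_m,az\ra=0$ for all $\gamma\in\sigma$, $m\in\N$, $a\in A_q$,}\\
\text{then $z\in Y(\sigma,q)$.}
\end{array}
\end{equation}

\subsection{The algebraic step}

Let $T:E\to E$ be linear. Fix $\sigma$ and $q$, and write $Y=Y(\sigma,q)$ and $N=N(\sigma,q)$. We say that $v\in\VV$ \emph{controls} $T$ if for every $x\in Y$,
\begin{equation}\label{control}
\la v_n,ax\ra=0\ \text{for all $n\geq N$ and $a\in A_q$}\quad\Longrightarrow\quad\sum_{m=1}^\infty\la v_m,Tx\ra=0.
\end{equation}

\begin{lemma}\label{alg}
Let $k\subset\K$ be a countable field containing $k_0$, the matrix entries $\la u_m,Te_{m'}\ra$ and the coordinates of $v^\gamma$ for $\gamma\in\sigma$. Suppose that some $v^*\in\VV$, generic over $k$, controls $T$. Then there is $b\in A_q$ such that $Tx=bx$ for all $x\in Y$. If $\sum_m\la v^*_m,Tx\ra=0$ for all $x\in Y$, then one can take $b=0$.
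\end{lemma}

\begin{proof}
In this proof, generic means generic over $k$.

{\bf Step 1: every generic $v$ controls $T$.} Fix $M\in\N$ and consider $x\in\spann\{e_1,\dots,e_M\}$. The inclusion $x\in Y$ together with the hypothesis of (\ref{control}) is a finite homogeneous linear system for $x$. The conclusion of (\ref{control}) is one more linear equation. The coefficients of all these equations are polynomials over $k$ in the coordinates of $v$. The implication holds for all such $x$ exactly when adding the last equation does not increase the rank of the system. A minor vanishes at a generic $v$ only if it vanishes as a polynomial, so both ranks are the same for all generic $v$. They are equal for $v^*$, and $M$ is arbitrary.

{\bf Step 2: a representation.} Let $v$ be generic. Consider the linear map
$$
\Pi_v:Y\to\bigoplus_{n\geq N}A_q^*,\qquad(\Pi_vx)_n(a)=\la v_n,ax\ra.
$$
The family consisting of $v$ and of $v^\gamma$ for $\gamma\in\sigma$ is generic over $k_0$. By Lemma~\ref{dual} and (\ref{inY}), $\Pi_v$ is onto. By Step~1, the functional $x\mapsto\sum_m\la v_m,Tx\ra$ on $Y$ vanishes on $\ker\Pi_v$ and so factors through $\Pi_v$. Hence there are unique $b_n(v)\in A_q$, $n\geq N$, such that
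\begin{equation}\label{repr}
\sum_{m=1}^\infty\la v_m,Tx\ra=\sum_{n\geq N}\la v_n,b_n(v)x\ra\quad\text{for all $x\in Y$.}
\end{equation}

{\bf Step 3: $b_n(v)$ does not depend on $v$.} Let $v,w$ be a generic pair. Then $v$, $w$ and $v+w$ are each generic. The left-hand side of (\ref{repr}) is linear in $v$, and therefore
$$
\sum_{n\geq N}\la v_n,(b_n(v+w)-b_n(v))x\ra+\sum_{n\geq N}\la w_n,(b_n(v+w)-b_n(w))x\ra=0\quad\text{for $x\in Y$.}
$$
The family consisting of $v$, $w$ and of $v^\gamma$ for $\gamma\in\sigma$ is generic over $k_0$ and has $|\sigma|+2\leq N/2$ members. By Lemma~\ref{dual} and (\ref{inY}), the map $x\mapsto(\Pi_vx,\Pi_wx)$ is onto. It follows that $b_n(v)=b_n(v+w)=b_n(w)$ for $n\geq N$.

If $v$ and $v'$ are any two generic sequences, take $w$ generic over $k(v,v')$. Then $b_n(v)=b_n(w)=b_n(v')$. We write $b_n$ for the common value.

{\bf Step 4: conclusion.} With $b_n$ in place of $b_n(v)$, both sides of (\ref{repr}) are linear in $v$. Every $v\in\VV$ is a difference $(v+w)-w$ of two generic sequences. So (\ref{repr}) holds for all $v\in\VV$. Taking $v$ with only one non-zero term, we get for $x\in Y$ and $f\in G_n\oplus G_{n+1}$,
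\begin{equation}\label{local}
\la f,Tx\ra=\la f,b_nx\ra\ \ \text{if $n\geq N$},\qquad\la f,Tx\ra=0\ \ \text{if $n<N$.}
\end{equation}

Let $n\geq N$ and $c=b_n-b_{n+1}$. By (\ref{local}), $G_{n+1}$ annihilates $cY$. If $c\neq0$, then Lemma~\ref{dual} and (\ref{inY}) give $z\in L_{n+1}\cap Y$ with $\la v^*_n,cz\ra\neq0$. Then $cz$ is a non-zero element of $E_{n+1}$, which $G_{n+1}$ cannot annihilate. Hence $c=0$, and all $b_n$ are equal to one $b\in A_q$.

For $n<N$, $f\in G_n\oplus G_{n+1}$ and $x\in Y$ we have $\la f,bx\ra=0$ by the definition of $Y$. Thus (\ref{local}) gives $\la f,Tx-bx\ra=0$ for all $f\in G$ and $x\in Y$. That is, $T=b$ on $Y$. Under the last assumption of the lemma, uniqueness in (\ref{repr}) yields $b=b_N(v^*)=0$.
\end{proof}

\subsection{The topological step}

\begin{lemma}\label{top}
Let $S,S'\subseteq\Gamma$ with $S'$ full, let $\sigma\subseteq S$ be finite and $q\in\N$. If a weakly continuous linear map $R:X_S\to X_{S'}$ vanishes on $Y(\sigma,q)$, then $R$ has finite rank.
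\end{lemma}

\begin{proof}
We claim that every $h\in X_S'$ vanishing on $Y(\sigma,q)$ is continuous on $X_\sigma$. There are $c>0$, $p\geq q$ and a finite $\rho\subseteq S\setminus\sigma$ such that $|h|\leq cP_{\sigma\cup\rho,p}$. Let
$$
N'=\max\{N(\sigma,q),\,p,\,2|\sigma\cup\rho|\}.
$$

Take $x\in E$. Only finitely many of the functionals $a\mapsto\la v^\gamma_n,ax\ra$ on $A_p$, with $\gamma\in\rho$ and $n\geq N'$, are non-zero. Apply Lemma~\ref{dual} to each of them, using the family $\{v^\gamma\}_{\gamma\in\sigma\cup\rho}$, and add the resulting vectors. We obtain $z\in\sum_{n\geq N'}L_{n+1}$ such that for $\gamma\in\sigma\cup\rho$, $n\in\N$ and $a\in A_p$,
$$
\la v^\gamma_n,az\ra=\begin{cases}\la v^\gamma_n,ax\ra&\text{if $\gamma\in\rho$ and $n\geq N'$,}\\ 0&\text{otherwise.}\end{cases}
$$
By (\ref{inY}), each summand of $z$ lies in $Y(\sigma,q)$, so $h(z)=0$. Also $\la u_m,z\ra=0$ for $m\leq p$. Hence
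$$
|h(x)|=|h(x-z)|\leq cP_{\sigma\cup\rho,p}(x-z)=cP_{\sigma,p}(x)+c\sum_{\gamma\in\rho}\sum_{l\leq d_p}\sum_{n<N'}n^p|\la v^\gamma_na_l,x\ra|.
$$
The last sum has finitely many terms, and $v^\gamma_na_l\in G$. So the right-hand side is a continuous seminorm on $X_\sigma$, which proves the claim.

Applying the claim to $h=f\circ R$ for $f\in X_{S'}'$, we see that $R:X_\sigma\to X_{S'}$ is weakly continuous. The space $X_\sigma$ is metrizable and $X_{S'}$ is complete. By Lemma~\ref{bdd}, $R$ has finite rank.
\end{proof}

\subsection{End of the proof}

For each function $\theta:\omega\setminus\phi\to\{0,1\}$ let
$$
S_\theta=\{(y,\theta(y),t):y\in\omega\setminus\phi,\ t\in\R\}.
$$
These $2^{\cc}$ sets are full, and $S_{\theta'}\setminus S_\theta$ is uncountable whenever $\theta\neq\theta'$. By Lemma~\ref{basic} and (\ref{rank}), each $X=X_{S_\theta}$ is complete, nuclear and countably dimensional, $A$ embeds in $L(X)$ and $A\cap F(X)=\{0\}$.

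Let $S=S_\theta$ and $S'=S_{\theta'}$, and let $T:X_S\to X_{S'}$ be a weakly continuous linear map. It remains to show that $T\in A+F(X_S)$ if $\theta=\theta'$, and that $T$ has finite rank otherwise.

Let $k_1$ be the countable field generated by $k_0$ and the matrix entries of $T$. Apply Lemma~\ref{field} to $k_0\subseteq k_1$ and to the set of coordinates of all $v^\gamma$. It shows that all but countably many $\alpha\in\Gamma$ have the following property:
\begin{equation}\label{alpha}
\text{$v^\alpha$ is generic over $k_1(v^\gamma:\gamma\in\sigma)$ for every finite $\sigma\subset\Gamma\setminus\{\alpha\}$.}
\end{equation}
Choose such an $\alpha$ in $S'$. If $\theta\neq\theta'$, choose it in $S'\setminus S$.

The functional $x\mapsto\sum_m\la v^\alpha_m,x\ra$ is continuous on $X_{S'}$, being dominated by $P_{\{\alpha\},1}$. Hence the functional $h(x)=\sum_m\la v^\alpha_m,Tx\ra$ is continuous on $X_S$.

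Suppose that $\theta=\theta'$. Then $|h|\leq cP_{\sigma\cup\{\alpha\},q}$ for some $c$, $q$ and a finite $\sigma\subseteq S\setminus\{\alpha\}$. If $x\in Y(\sigma,q)$, then $\la v^\alpha_n,ax\ra=0$ for $n<N(\sigma,q)$ and $a\in A_q$. If the same holds for $n\geq N(\sigma,q)$, then $P_{\sigma\cup\{\alpha\},q}(x)=0$ and so $h(x)=0$. Thus $v^\alpha$ controls $T$. By (\ref{alpha}) and Lemma~\ref{alg}, there is $b\in A$ such that $T-b$ vanishes on $Y(\sigma,q)$. By Lemma~\ref{top}, $T-b$ has finite rank. A weakly continuous map of finite rank is continuous, so $T\in A+F(X_S)$.

Suppose that $\theta\neq\theta'$. Then $|h|\leq cP_{\sigma,q}$ for some $c$, $q$ and a finite $\sigma\subseteq S$, and $\alpha\notin\sigma$. So $h$ vanishes on $Y(\sigma,q)$. By (\ref{alpha}) and the last part of Lemma~\ref{alg}, $T$ vanishes on $Y(\sigma,q)$. By Lemma~\ref{top}, $T$ has finite rank. This proves Theorem~\ref{main}, and with it Theorem~\ref{few}.

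\section{Proof of Theorem~\ref{filt}}

Quasi-complete spaces are sequentially complete, so (a) implies (b).

Assume (c), and let $\{x_n\}$ be an $\FF$-Cauchy sequence in a sequentially complete space. Its subsequence $\{x_n\}_{n\in B}$ is Cauchy and so has a limit $x$. Given a neighborhood $U$ of zero, choose $C\in\FF$ with $x_n-x_m\in U$ for $n,m\in C$, and then $m\in B\cap C$ with $x_m-x\in U$. We get $x_n-x\in U+U$ for all $n\in C$. Thus $x_n\to x$ along $\FF$, and (a) holds.

Finally, assume that (c) fails. Let $\tau$ be the topology on $\phi$ given by the admissible functions
$$
p(x)=\sum_{n\notin C}c_n|x_n|,\qquad\text{where $C\in\FF$ and $c_n\geq0$.}
$$
Since $\FF$ is free, the coordinate functionals are $\tau$-continuous. If $y\in\omega\setminus\phi$, then by the failure of (c) there is $C\in\FF$ such that $y_n\neq0$ for infinitely many $n\notin C$. With suitable $c_n$ this gives $p(y)=\infty$. By Lemmas~\ref{compl} and~\ref{bdd}, $\tau$-bounded sets span finite dimensional spaces.

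Let $X$ be the space $\phi$ with the topology generated by $\tau$ and the seminorm $|s|$, where $s(x)=\sum x_n$. Bounded subsets of $X$ are $\tau$-bounded and hence finite dimensional, so $X$ is quasi-complete. The sequence $\{e_n\}$ of unit vectors is $\FF$-Cauchy in $X$, because $p(e_n-e_m)=0$ for $n,m\in C$ and $s(e_n-e_m)=0$. A limit $x$ of this sequence along $\FF$ would have all coordinates equal to zero and would satisfy $s(x)=1$. So there is no limit, and (b) fails.

\section{Open problems}

By Proposition~\ref{obst}, the space in Theorem~\ref{few} cannot be bornological. A barrelled countably dimensional space carries the finest locally convex topology, so a barrelled example would need uncountable dimension.

\begin{question}
Is there an infinite dimensional complete barrelled space $X$ with $L(X)=\K I\oplus F(X)$?
\end{question}

Countability of $\dim A$ was used both to find biorthogonal bases and to choose generic sequences.

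\begin{question}
Is every algebra isomorphic to $L(X)/F(X)$ for some complete locally convex space $X$?
\end{question}

\begin{question}
Is there an infinite dimensional complete locally convex space $X$ such that every continuous linear map from a subspace of $X$ into $X$ is a multiple of the inclusion plus a map of finite rank?
\end{question}

\end{document}
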